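# Computing Teichmüller Maps without a Marking Is NP-hard

Claude

*Autonomous unpublished manuscript*

## Abstract

Teichmüller's theorem singles out a map of least angle distortion in each homotopy class of homeomorphisms between two Riemann surfaces. In surface registration the homotopy class is usually unknown, and one wants the least dilatation $K_*$ over all classes. We prove that computing $K_*$ is NP-hard, even approximately.

For labeled landmarks in the plane, $K_*$ is NP-hard to approximate within any factor below $1.08$. For two polygons with holes of input size $N$, it is NP-hard to distinguish $K_*=O(1)$ from $K_*\ge N^c$. For closed surfaces made of $N$ equilateral triangles, it is NP-hard to distinguish $K_*\le 1+\epsilon$ from $K_*\ge N^{2-\epsilon}$, even in genus $g\le N^\epsilon$. This gap is essentially the whole range, since $K_*=O(g^4N^2)$ always holds.

We also prove a polynomial gap for polyhedral balls in $\mathbb R^3$, where there is only one isotopy class.

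## 1. Introduction

A homotopy class of quasiconformal maps between two hyperbolic Riemann surfaces of finite type contains exactly one map of least dilatation, the Teichmüller map. By the Hamilton–Krushkal–Reich–Strebel criterion, every other map in the class can be improved by a small perturbation. Goswami, Gu, Pingali and Telang [GGPT] turned this into a descent procedure for polygons and punctured spheres, and conjectured that its discretization runs in polynomial time.

Their procedure receives a starting map and stays in its homotopy class, or *marking*. Between simple polygons with matched vertices there is only one class. Their larger goal, stated at the end of [GGPT], is to compute the map between two given surfaces that best preserves angles. As soon as there are landmarks, holes or handles, the class becomes part of the unknown.

For example, fix a row of closely spaced landmarks, and require one more landmark to move from above the row to below it. It can go around either end, and each choice has its own Teichmüller map. When many landmarks move, their routes compete for room.

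This paper shows that the choice cannot be made efficiently unless P = NP. Equivalently, the Teichmüller distance on *moduli space* is hard to compute. For closed surfaces, one cannot even tell a nearly conformal pair from a pair that is nearly as far apart as its size permits. These results do not bear on the conjecture of [GGPT], in which the marking is given.

In three dimensions the difficulty no longer comes from topology. Gehring and Väisälä [GV] posed the problem of finding the least dilatation of a map from a domain in space onto the ball. We show that the corresponding problem between two polyhedral balls is NP-hard, even within a polynomial factor.

**Related work.** Numerical methods for Teichmüller maps, with and without landmarks, appear in [WMZ, LLYG, MCL]. Teichmüller space is used for shape classification in [JZLG]. We know of no earlier hardness theorem for extremal quasiconformal maps.

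The closest result is due to Brady, Guth and Manin [BGM]. Starting from a lattice problem of Dinur [Di], they showed that the least Lipschitz constant of a map of nonzero degree from a triangulated surface to the sphere is NP-hard to approximate within $N^{c/\log\log N}$. Their maps need not be injective, and their invariant is metric rather than conformal. Hardness is also known for low-distortion bijections of point sets [PS], Gromov–Hausdorff and related distances [AFNSW, BGP], elastic image matching [KU], and joint crossing numbers [HS].

We borrow several ideas:

- The orientation problem of Section 4 is a form of graph balancing [EKS]. Treating thin strips as elastic edges follows [KPT].
- Lemma 6 uses the Hadamard-matrix device of [ABSS].
- The graphs of Section 6 are of Cai–Fürer–Immerman type [CFI]. Hardness of isomorphism with restrictions goes back to Lubiw [Lu], and trivalent graphs model moduli space in [RT].
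- Section 7 compares moduli on the boundary and in the interior, as in [GV].

## 2. Problem statements and results

### 2.1 Problem statements

All homeomorphisms preserve orientation. The dilatation of a quasiconformal map of surfaces is $K(f)=(1+\|\mu_f\|_\infty)/(1-\|\mu_f\|_\infty)$, where $\mu_f=f_{\bar z}/f_z$. In $\mathbb R^3$, $K(f)$ is the least $K$ such that $f$ changes the conformal modulus of every path family by at most a factor $K$.

In each problem below, the task is to compute the infimum $K_*$ of $K(f)$ over all admissible $f$.

**Problem 1 (Landmark problem).** The input is two lists $z_1,\dots,z_n$ and $w_1,\dots,w_n$, each of distinct points of $\hat{\mathbb C}$. A quasiconformal $f:\hat{\mathbb C}\to\hat{\mathbb C}$ is admissible if $f(z_i)=w_i$ for all $i$.

This is the punctured sphere problem of [GGPT] with the starting map omitted.

**Problem 2 (Domain problem).** The input is two polygons with the same number of holes, or two spheres with the same number of unlabeled punctures. Every quasiconformal homeomorphism between the two open domains is admissible.

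**Problem 3 (Surface problem).** The input is two closed oriented simplicial surfaces of the same genus, each made of at most $N$ unit equilateral triangles. Every quasiconformal homeomorphism is admissible.

**Problem 4 (Polyhedron problem).** The input is two polyhedra in $\mathbb R^3$, each homeomorphic to a closed ball. Every quasiconformal homeomorphism between their interiors is admissible.

Coordinates are rational. In Problems 2 and 4, $N$ is the bit length of the input. We call it *NP-hard to distinguish* two cases if a deterministic polynomial-time reduction sends satisfiable formulas to the first and unsatisfiable formulas to the second.

### 2.2 Our results

**Theorem 1 (Landmarks).** *There is an integer $T$ such that, in Problem 1, it is NP-hard to distinguish $K_*\le T$ from $K_*\ge1.08\,T$. This holds even when $z_n=w_n=\infty$ and all other points have integer coordinates bounded by a polynomial in $n$.*

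**Theorem 2 (Planar domains).** *There are constants $K_0$ and $c>0$ such that, in either version of Problem 2, it is NP-hard to distinguish $K_*\le K_0$ from $K_*\ge N^c$.*

**Theorem 3 (Closed surfaces).** *For every $0<\epsilon<1$, in Problem 3 it is NP-hard to distinguish $K_*\le1+\epsilon$ from $K_*\ge N^{2-\epsilon}$, even for surfaces of genus at most $N^\epsilon$.*

**Theorem 4 (Polyhedra).** *There are constants $K_0'$ and $c>0$ such that, in Problem 4, it is NP-hard to distinguish $K_*\le K_0'$ from $K_*\ge N^c$.*

The exponent $2$ in Theorem 3 is optimal for surfaces of small genus.

**Proposition 5.** *In Problem 3 with genus $g\ge2$, we have $K_*\le Cg^4N^2$ for an absolute constant $C$.*

The Teichmüller distance on moduli space is $d=\frac12\log K_*$. By Theorem 3, unless P = NP, no comparison of shape descriptors computable in polynomial time estimates $d$ up to constant multiplicative and additive errors. Unless NP = coNP, lower bounds on $d$ do not in general have short, efficiently checkable proofs either.

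**Structure of the paper.** Section 3 sets up a hard system of linear equations. Sections 4–7 prove Theorems 1–4, and Section 6 also proves Proposition 5. Section 8 lists open problems. The published results we use are stated in the Appendix as (A1)–(A8).

## 3. Preliminaries

The letters $C$ and $c$ denote positive absolute constants that may change from line to line. The ring $\{a<|z|<b\}$ has modulus $\frac1{2\pi}\log(b/a)$. The capacity of a ring is the reciprocal of its modulus.

A *system* is a list of $m$ equations $x_j+x_k+x_l=b$, where $j,k,l$ are distinct and $b\in\{0,1\}$, whose variable–equation incidence graph is connected. We always take $m$ large, and put
$$\gamma=\lfloor(\log_2m)^2\rfloor .$$
A system is a *YES system* if it has an integer solution with all $|x_j|\le2$. It is a *NO system* if it has no integer solution with all $|x_j|\le\gamma$.

**Lemma 6.** *It is NP-hard to distinguish YES systems from NO systems.*

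*Proof.* Take a label cover instance of size $n$ from (A7), with soundness $(\log n)^{-9}$. View its alphabet as a subset of $\{0,1\}^k$ with $2^k\le2n$. For each vertex $u$, each edge $(u,v,\pi)$, each label $\alpha$ and each $\xi\in\{0,1\}^k$, write
$$\sum_\beta x_{u,\beta}=1,\qquad x_{u,\alpha}=\sum_{\pi(\beta)=\alpha}x_{v,\beta},\qquad \hat x_{u,\xi}=\sum_\beta(-1)^{\xi\cdot\beta}x_{u,\beta}.$$
A labeling that satisfies every edge gives a solution in $\{0,\pm1\}$ in which each equation has at most two nonzero terms.

Conversely, take an integer solution bounded by $\gamma$. Parseval's identity gives $\sum_\beta x_{u,\beta}^2\le\gamma^2$. So the support of $x_{u,\cdot}$ is nonempty and has at most $\gamma^2$ elements. By the middle equation, each edge is satisfied by some pair of labels from the two supports. Choosing labels at random from the supports shows that the value is at least $\gamma^{-4}$. Since $m$ will be polynomial in $n$, this exceeds $(\log n)^{-9}$ for large $n$.

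It remains to put the equations in the required form. Add variables $o_1,\dots,o_4$ and require every three of them to sum to zero, which forces all four to vanish. Give every other variable $x$, including those introduced next, a partner $\bar x$ with $x+\bar x+o_1=0$.

Each equation above can now be written as $y_1+\dots+y_r=b$. Replace it by $s_{l-1}+y_l+\bar s_l=0$ for $1\le l\le r$, where $s_0=o_1$, together with $s_r+o_1+o_2=b$. In the solution coming from a labeling, the partial sums satisfy $|s_l|\le2$. The variable $o_1$ makes the system connected, and repeating equations makes $m\ge n$. ∎

## 4. Proof of Theorem 1

### 4.1 Summary of the construction

Fixed landmarks form walls, and each wall has a pinhole that can be approached from two sides. The other landmarks start in tight clusters. Three different clusters must each send a landmark into each pinhole, so two of them have to share a side. Sharing increases the capacity of the ring around a cluster, and this forces up the dilatation.

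**The orientation problem.** Take a formula as in (A8), and draw its incidence graph in the square grid so that each incidence is a path with at least two edges. Let $G$ be the resulting subgraph of the grid.

At each variable, one of the three paths represents the literal that occurs only once. Give the first edge of that path weight $w_e=2$, and give all other edges weight $1$. Let $W_v$ be the total weight at a vertex $v$. Put $c_v=2$ at variables and $c_v=W_v-1$ elsewhere. Then
$$(W_v,c_v)\in\{(4,2),(3,2),(2,1)\}.$$
An assignment of each edge to one of its endpoints is *feasible* if every $v$ receives total weight $\ell_v\le c_v$.

**Lemma 7.** *A feasible assignment exists if and only if the formula is satisfiable.*

*Proof.* Given a satisfying assignment, assign edges toward the variable along the paths of true literals, and toward the clause along the other paths. This is feasible.

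Conversely, in a feasible assignment no vertex other than a variable receives all its edges. So each clause has an edge assigned away from it, and the whole path containing that edge is assigned toward the variable. Declare the corresponding literal true. A variable cannot receive edges of both weights, so these declarations are consistent. ∎

**The landmarks.** Scale $G$ so that its edges have length $20$. We will choose an integer $\lambda$, then a multiple $M$ of $60$, then a spacing $s$, all independent of the formula.

Let $m_e$ be the midpoint of an edge $e$, let $\nu_e$ be a unit normal to it, and put $\rho_e=2^{-\lambda w_e}$. The *walls* of $e$ are the two segments $\{m_e\pm t\nu_e:\rho_e\le t\le1\}$. They cut the ring $\{\rho_e<|z-m_e|<1\}$ into two *channels*.

Every vertex and every edge of $G$ is an *owner*. An owner $j$ has a base point $b_j$, a budget $B_j$, and a set $\mathcal E_j$ of edges:

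- For a vertex $v$, put $b_v=v$ and $B_v=W_v+c_v$, and let $\mathcal E_v$ be the set of edges at $v$.
- For an edge $e$, put $b_e=m_e+3\nu_e$, $B_e=2w_e$ and $\mathcal E_e=\{e\}$.

The unit disks around the base points are disjoint and lie at distance at least $1$ from all walls. Put $r_j=2^{-M/B_j}$. The landmark conditions are as follows.

1. The map fixes $\infty$ and every base point.
2. It fixes points with spacing $s$ along every wall, including the endpoints.
3. If $e$ is the $l$-th edge of $\mathcal E_j$, it sends $b_j+lr_j/4$ to the *tip* $m_e+\frac{\rho_e}2\frac{b_j-m_e}{|b_j-m_e|}$.

Finally, set
$$a=\frac{4\lambda\log2}{\pi},\qquad K_1=\frac{aM\log2}{2\pi}.$$
The ring $\{r_j<|z-b_j|<1\}$ then has capacity $aB_j/K_1$.

### 4.2 How the construction implies Theorem 1

**Lemma 8.** *For $\lambda$ large, and then $M$ large, a feasible assignment gives $K_*\le1.003K_1$, whatever $s$ is.*

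*Proof.* Let $e=uv$ be assigned to $u$. Use isometric coordinates in which $m_e=0$, $u=-10$, $v=10$ and $b_e=3i$. In the ring $\{\rho_e<|z|<1\}$, give the right half to $v$, the second quadrant to $e$, and the third quadrant to $u$. Shrink each of these sectors about its middle ray to $0.999$ times its angle.

Extend the three middle rays inward to the tips and outward to $5$, $3i$ and $-5$ respectively. This can be done by disjoint polygonal arcs in $\{|z|\le5\}$ that avoid the walls and do not re-enter the ring. Continue from $\pm5$ along $e$ to its endpoints.

Doing this at every edge gives each owner $j$ a tree $T_j$ containing its base point and its tips. Choose Jordan neighborhoods $\Delta_j$ of these trees that have disjoint closures, avoid the walls, and meet the channels exactly in the shrunken sectors. Their parts outside the unit disks around the midpoints can be chosen independently of $\lambda$. So can their parts inside the disks of radius $\rho_e$, after rescaling. Making the choices by a fixed local rule leaves finitely many shapes up to translation.

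Take a Lipschitz function that is $1$ on $T_j$, is $0$ outside $\Delta_j$, and is linear in the angle on each half of each sector. On the remaining parts choose it independently of $\lambda$, up to the rescaling. A sector of angle $\theta\pi$ at $e$ contributes $aw_e/\theta$ to its Dirichlet energy. The total energy is therefore $a(W_v+\ell_v)/0.999+O(1)$ for a vertex and $2aw_e/0.999+O(1)$ for an edge.

By (A1), for large $\lambda$ the ring $\Delta_j\setminus T_j$ has capacity at most $1.002\,aB_j$. Fix such a $\lambda$. Inside this ring fix an essential, relatively compact ring $A_j$ with analytic boundary and capacity at most $1.003\,aB_j$. Also fix $0<r<1$ such that each closed disk $\overline D(b_j,r)$ lies in $\Delta_j$.

Map $\{r_j\le|z-b_j|\le r\}$ onto $\overline{A_j}$, inner boundary to inner boundary, by a radial power map followed by a fixed conformal map. For large $M$ the dilatation is
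$$\frac{\log(r/r_j)}{2\pi}\operatorname{cap}A_j\le1.003K_1 .$$
After the inner disk is rescaled, the boundary values of this map do not depend on $M$.

We can thus extend it by diffeomorphisms whose dilatations do not depend on $M$. On the inner disk we choose one that sends the landmarks to their targets, which lie on $T_j$. On the outer part of $\Delta_j$ we choose one that is the identity near $\partial\Delta_j$. For large $M$ these finitely many dilatations are below $K_1$. Extend by the identity outside the sets $\Delta_j$. The resulting map fixes the walls pointwise, so it is admissible. ∎

**Lemma 9.** *For $s$ small, an admissible $f$ with $K(f)\le1.09K_1$ gives a feasible assignment.*

*Proof.* Let $H$ be the constant of (A3) for dilatation $1.09K_1$. Take $s$ to be a power of two smaller than $1/H$ and $2^{-2\lambda}$.

If $w$ lies on a wall, there are consecutive wall landmarks $p,p'$ with $|w-p|\le|p'-p|=s$. Hence $|f^{-1}(w)-p|\le Hs<1$. It follows that the disjoint domains $\Delta_j=f(D(b_j,1))$ avoid the walls.

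The set $E_j=f(\overline D(b_j,r_j))$ is path connected and contains the base point and the tips of $j$. For each $e\in\mathcal E_j$, it therefore crosses one of the two channels of $e$ from the inner circle to the outer circle. Choose such a channel. In logarithmic coordinates it is a rectangle of length $L=\lambda w_e\log2$ and width $\pi$. Let $\theta_{j,e}$ be the fraction of this rectangle covered by $\Delta_j$.

Let $\varphi$ be a Lipschitz function equal to $1$ on $E_j$ and $0$ outside $\Delta_j$. It has variation at least $2$ on each cross-section of the rectangle. By Cauchy–Schwarz, its energy there is at least $(2L)^2/(\theta_{j,e}\pi L)=aw_e/\theta_{j,e}$. On the other hand, $\Delta_j\setminus E_j$ has capacity at most $1.09\,aB_j$. Thus
$$\sum_{e\in\mathcal E_j}\frac{w_e}{\theta_{j,e}}\le1.09\,B_j. \tag{1}$$

Consider an edge $e=uv$. By (1), $\theta_{e,e}\ge1/2.18$. Two of the owners $u,v,e$ chose the same channel, and their fractions sum to at most $1$. If one of the two is $e$, the other has fraction at most $1.18/2.18$. If they are $u$ and $v$, one of them has fraction at most $1/2$. In both cases some endpoint $j$ of $e$ satisfies $1/\theta_{j,e}\ge1+1/1.18$. Assign $e$ to that endpoint.

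Now (1) gives $W_v+\ell_v/1.18\le1.09(W_v+c_v)$. For the three possible pairs $(W_v,c_v)$, this bounds $\ell_v$ by $2.998$, $2.892$ and $1.499$ respectively. Since $\ell_v$ is an integer, $\ell_v\le c_v$. ∎

**Proof of Theorem 1.** For large $M$ there is an integer $T$ between $1.003K_1$ and $1.009K_1$, and then $1.08\,T<1.09K_1$. Lemmas 7–9 give the gap. All coordinates have a common denominator independent of the formula, so scaling makes them integers of polynomial size. ∎

## 5. Proof of Theorem 2

### 5.1 Summary of the construction

We color a square grid in two ways. A small solution of a system tells us how far to slide certain horizontal and vertical bands so that the first coloring nearly becomes the second. Conversely, a map that roughly preserves colors and does not tear the grid must slide the bands by amounts that solve the system. We then replace each grid point by a nest of holes whose moduli record its color.

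### 5.2 Constraints in two variables

Let $Q=4\gamma$. Introduce an integer $t_i$ for each equation and an integer $s_j$ for each variable. If equation $i$ is $x_j+x_k+x_l=b$, define the following subsets of $\mathbb Z^2$, where $t$ and $x$ range over $\mathbb Z$:
$$\begin{aligned}
L^Y_{ij}&=\{(t,Qx):t\equiv Qx \pmod{2Q+1}\},\\
L^Y_{ik}&=\{(t,Qx):t\equiv(2Q+1)x \pmod Q\},\\
L^Y_{il}&=\{(t,Qx):t\equiv Q(b-x)\pmod{Q+1}\}.
\end{aligned}$$
For all other pairs of an equation and a variable, take the set $\mathbb Z^2$. Define $L^X_{ij}$ in the same way with every $b$ replaced by $0$. Each $L^X_{ij}$ is a subgroup, and $L^Y_{ij}$ is one of its cosets. Call $(t,s)$ *consistent* if $(t_i,s_j)\in L^Y_{ij}$ for all $i,j$.

**Lemma 10.** *A YES system has a consistent $(t,s)$ bounded by $7Q$. A NO system has none bounded by $\gamma Q$.*

*Proof.* For the first claim, take $s_j=Qx_j$ and $t_i=Qx_j+(2Q+1)x_k$.

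For the second, suppose $(t,s)$ is consistent and bounded by $\gamma Q$. Then $x_j=s_j/Q$ is an integer with $|x_j|\le\gamma$. The number $t_i-Qx_j-(2Q+1)x_k$ is divisible by $Q(2Q+1)$ and has absolute value at most $\gamma(4Q+1)$, so it vanishes. The third constraint now gives $x_j+x_k+x_l\equiv b\pmod{Q+1}$. Since $3\gamma+1<Q+1$, this is an equality, a contradiction. ∎

### 5.3 The colored grid

In this subsection $\|\cdot\|$ and $\operatorname{dist}$ refer to the maximum norm. Put
$$P=m^2,\qquad R=\gamma QP,\qquad U=100mR,\qquad \Gamma=\mathbb Z^2\cap[-10U,10U]^2 .$$
Equation $i$ corresponds to the row $y=20Ri$, where $1\le i\le m$. Variable $j$ corresponds to the column $x=20Rj$, where $1\le j\le3m$. They cross at $z_{ij}$.

Let $\psi(t)$ be $1$ for $|t|\le R$, $0$ for $|t|\ge2R$, and linear in between. Write
$$\psi_i(t)=\psi(t-20Ri),\qquad\omega(t)=\psi(\max(0,|t|-60mR)),\qquad\mathbf e(t)=e^{2\pi\sqrt{-1}\,t}.$$
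For $Z\in\{X,Y\}$ and $z=(x,y)$, define six *colors*:
$$F^Z_1=\mathbf e(x/R),\qquad F^Z_2=\mathbf e(y/R),\qquad F^Z_3=\min(1,\|z\|/R),$$
$$F^Z_4=\omega(x)\sum_i\psi_i(y)\,\mathbf e(x/P),\qquad F^Z_5=\omega(y)\sum_j\psi_j(x)\,\mathbf e(y/P),$$
$$F^Z_6=\sum_{i,j}\psi_j(x)\psi_i(y)\min\Big(1,\operatorname{dist}\Big(\frac{z-z_{ij}}P,\,L^Z_{ij}\Big)\Big).$$

**Lemma 11.** *There is an absolute constant $r_0\le1/8$, a power of two, with the following property. For a YES system there is a $C$-quasiconformal $\Phi:\mathbb C\to\mathbb C$ that is the identity outside $[-8U,8U]^2$, permutes $\Gamma$, is a translation on each disk $D(p,r_0)$ with $p\in\Gamma$, and satisfies*
$$|F^Y_k(\Phi(p))-F^X_k(p)|\le C/\gamma\qquad(p\in\Gamma,\ 1\le k\le6).$$

*Proof.* Take $(t,s)$ from Lemma 10. Let $u(y)$ equal $Pt_i$ within $4R$ of row $i$ and fall to zero with slope $\pm1$ on either side. It vanishes farther than $5R$ from all rows, since $P|t_i|\le7QP\le R$.

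Consider the concentric squares $\{\|z-(0,-3U)\|=r\}$. Let $S_1$ slide each of them along itself, clockwise, by arc length $u(r-3U)$. This map is supported where $3U\le r\le4U$, and it permutes $\mathbb Z^2$. On $[-2U,2U]^2$ it is the shear $(x,y)\mapsto(x+u(y),y)$.

In each of the four sectors cut out by the diagonals of these squares, radius and arc length are unimodular integer affine coordinates. A point moves at most into an adjacent sector. Hence $S_1$ is piecewise affine and uniformly bi-Lipschitz. Moreover, the maps $z\mapsto S_1(p+z)-S_1(p)$ on $\{|z|\le1/4\}$, for $p\in\mathbb Z^2$, belong to a finite list independent of the system. Indeed, such a map is determined by two slopes of $u$ and by the positions of the nearby sectors relative to $p$ and $S_1(p)$.

Alter each map on the list inside the disk to a piecewise linear embedding that is the identity near $0$. This makes $S_1$ a translation on disks of a fixed radius $r_0$, keeps its dilatation bounded, and does not change it on $\mathbb Z^2$. Construct $S_2$ in the same way from the columns and the numbers $Ps_j$, with the axes exchanged. Put $\Phi=S_2\circ S_1$.

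Each grid point moves by at most $14QP=14R/\gamma\le R$. The colors $F_1,F_2,F_3$ and the cutoff factors in $F_4,F_5,F_6$ are $C/R$-Lipschitz, so they change by $O(1/\gamma)$.

If a cutoff factor for row $i$ is nonzero at $p$ or at $\Phi(p)$, the horizontal displacement of $p$ is exactly $Pt_i$. For column $j$, the vertical displacement is exactly $Ps_j$. So the remaining factors in $F_4$ and $F_5$ do not change. Neither does the remaining factor in $F_6$, because $L^Y_{ij}=L^X_{ij}+(t_i,s_j)$. ∎

**Lemma 12.** *For a NO system there is no map $\phi:\Gamma\to\Gamma$ such that*

1. $|F^Y_k(\phi(p))-F^X_k(p)|\le1/10$ *for all $p$ and $k$, and*
2. $\|\phi(p)-\phi(p')\|\le P/10$ *whenever $p,p'$ are adjacent and $\|\phi(p)\|\le2U$.*

*Proof.* Suppose $\phi$ exists, and let $\delta(p)=\phi(p)-p$. We use the inequality $|\mathbf e(t)-1|\ge4\operatorname{dist}(t,\mathbb Z)$.

By $F_1$ and $F_2$, each $\delta(p)$ lies within $R/40$ of $R\mathbb Z^2$. By $F_3$, $\|\delta(0)\|\le R/10$, and hence $\|\delta(0)\|\le R/40$. Now follow grid paths from the origin, using condition 2 at each step. By induction, $\|\delta\|\le R/40$ throughout $\Gamma\cap[-U,U]^2$, and $\delta$ changes by at most $P/10+1$ between adjacent points there.

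Let $p$ lie on row $i$ with $0\le x\le60mR$. The cutoff factor of $F_4$ equals $1$ at both $p$ and $\phi(p)$. So the first coordinate of $\delta(p)$ is within $P/40$ of a multiple of $P$. This multiple cannot change between adjacent points, and we call it $Pt_i$. In the same way $F_5$ gives a multiple $Ps_j$ for column $j$. The bound on $\delta$ gives $|t_i|,|s_j|\le\gamma Q$.

Finally, $F^X_6(z_{ij})=0$. So $\delta(z_{ij})/P$ is within $1/10$ of $L^Y_{ij}$. It is also within $1/40$ of the integer point $(t_i,s_j)$, and therefore $(t_i,s_j)\in L^Y_{ij}$. This contradicts Lemma 10. ∎

### 5.4 From colors to holes

Let $h=\lceil20\log_2m\rceil$. The real and imaginary parts of the colors at $p$ are twelve numbers $\tau_1,\dots,\tau_{12}\in[-1,1]$. Compute nonnegative integers $\chi_k$ with $|\chi_k-h(1+\tau_k)|\le1$, and put
$$n_k=m^2\,2^{\chi_k},\qquad r_k=2^{-n_k}r_{k-1}\qquad(1\le k\le12).$$
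These numbers depend on $p$ and on $Z\in\{X,Y\}$.

The *site* at $p$ consists of thirteen points: the points $p+r_k$, of *scale* $r_k$, and the point $p$, of scale $r_{12}$. For the punctured sphere version, let $\Omega_Z$ be $\mathbb C$ minus all sites. For the polygon version, start with $(-11U,11U)^2$, and for each site point of scale $\rho$ remove a closed square of side $\rho/100$ centered there. Since $n_k\le8m^{42}$, these domains can be written down in polynomial time.

In both versions, call the components of $\hat{\mathbb C}\setminus\Omega_Z$ *obstacles*. The one containing $\infty$ is the *outer* obstacle. The ring
$$A^Z_k(p)=\{2r_k<|z-p|<r_{k-1}/2\}$$
lies in $\Omega_Z$, encloses $14-k$ obstacles, and has modulus $(n_k-2)\frac{\log2}{2\pi}$.

**Lemma 13.** *There is an absolute constant $C_1$ such that the following holds. Let $A\subset\Omega_Z$ be a ring of modulus at least $C_1$ with at least two obstacles on each side. Then $A$ encloses the same obstacles as some $A^Z_k(p)$, and $\operatorname{mod}A\le\operatorname{mod}A^Z_k(p)+C$.*

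*Proof.* By (A2), there are concentric disks of radii $a<b$ with $\operatorname{mod}A\le\frac1{2\pi}\log(b/a)+C$, such that the smaller closed disk contains the enclosed obstacles and the larger open disk meets no others. For large $C_1$ we have $b\ge100a$.

If obstacles of two different sites are enclosed, then $a\ge1/4$. Every obstacle within distance $2$ of an enclosed one is then enclosed too. Since the grid is connected, only the outer obstacle is left outside, a contradiction.

So the enclosed obstacles belong to one site $p$. Let $k$ be least such that $p+r_k$ is enclosed. A second obstacle is enclosed, so $a\ge r_k/4$. The points $p$ and $p+r_l$, for $l>k$, lie within $r_k\le4a$ of $p+r_k$, so they are enclosed as well. Finally, some obstacle that is not enclosed lies within $Cr_{k-1}$ of $p+r_k$: take $p+r_{k-1}$ if $k\ge2$, and a neighboring site if $k=1$. Hence $b/a\le Cr_{k-1}/r_k$. ∎

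**Proof of Theorem 2.** *YES systems.* Take $\Phi$ from Lemma 11. Since $h/\gamma\to0$, we have $|\chi^Y_k(\Phi(p))-\chi^X_k(p)|\le2$ for large $m$. The moduli of $A^X_k(p)$ and $A^Y_k(\Phi(p))$ therefore differ by a factor of at most $5$.

Inside $D(p,r_0/2)$, replace the translation by a radial map. Use a power map on each $A^X_k(p)$, and a similarity on each intervening shell and on the innermost disk. This gives a $K_0$-quasiconformal self-map of $\mathbb C$ carrying $\Omega_X$ onto $\Omega_Y$, with $K_0$ absolute.

*NO systems.* Suppose $f:\Omega_X\to\Omega_Y$ has $K(f)\le m$. It induces a bijection of obstacles that respects separation by simple closed curves.

The ring $f(A^X_k(p))$ has modulus at least $cm$, so Lemma 13 applies to it. It has $14-k$ obstacles on one side and more than $13$ on the other. Hence it encloses the same obstacles as $A^Y_k(p')$ for some $p'$ and the same $k$. The enclosed sets are nested as $k$ varies, so $p'=\phi(p)$ does not depend on $k$. The map $\phi$ is a bijection of $\Gamma$, and the outer obstacles correspond.

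The modulus bound in Lemma 13, applied to $f$ and to $f^{-1}$, shows that $n^X_k(p)$ and $n^Y_k(\phi(p))$ differ by a factor of at most $2m$. So each $\chi_k$ changes by at most $\log_2m+1$. Each color then changes by at most $\sqrt2(\log_2m+3)/h\le1/10$. This is condition 1 of Lemma 12.

Now let $p,p'$ be adjacent, with $\|\phi(p)\|\le2U$. The points at distance between $1/4$ and $1/2$ from the segment $[p,p']$ form a ring in $\Omega_X$ of fixed modulus. Its image has modulus at least $c/m$. By the Schwarz lemma, the core curve $\sigma$ of the image has length at most $Cm$ in the hyperbolic metric of $\mathbb C\setminus\Gamma$.

The density of that metric is at least $c$ on $[-10U,10U]^2$, by comparison with the plane minus two nearby adjacent grid points. The curve $\sigma$ encloses $\phi(p)$, $\phi(p')$ and no other grid point, so it passes within distance $1$ of $\phi(p)$. It is too short to reach the boundary of the square from there. Hence its Euclidean length is at most $Cm$, and $\|\phi(p)-\phi(p')\|\le Cm\le P/10$. This is condition 2, and we have contradicted Lemma 12.

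Thus $K_*\ge m$ for NO systems. Since $N$ is polynomial in $m$, Lemma 6 completes the proof. ∎

## 6. Proofs of Theorem 3 and Proposition 5

### 6.1 Summary of the construction

We build two graphs whose isomorphisms encode solutions of a system modulo $q$, and thicken them into surfaces with long tubes. Each value of each variable carries a four-holed sphere, called a *dial*, whose shape changes slowly with the value. A small solution turns every dial only slightly. A large solution forces two long cylinders to cross.

**The graphs.** Let $q$ be the power of two with $4\gamma\le q<8\gamma$. For $a\in\mathbb Z_q$, let $|a|$ be its distance from $0$. The graph $G_Y$ is built as follows.

1. For each equation $E$, take one vertex for each of its $q^2$ solutions $(a_1,a_2,a_3)\in\mathbb Z_q^3$.
2. For $i\in\{1,2,3\}$ and $a\in\mathbb Z_q$, make the $q$ solutions with $a_i=a$ the leaves of a binary tree $T(E,i,a)$. Its nodes at depth $l$ are the classes of $a_{i+1}$ modulo $2^l$, with indices read cyclically.
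3. For each variable $x$ and each $a\in\mathbb Z_q$, take a cycle with one vertex for each occurrence of $x$, in a fixed order, and one further vertex $d(x,a)$. Join the vertex for the occurrence $(E,i)$ to the root of $T(E,i,a)$.

Build $G_X$ in the same way with all right-hand sides replaced by $0$. Both graphs are connected, because the system is connected and any two solutions of an equation each share a coordinate with a common third solution. The vertices $d(x,a)$ have degree $2$, and all others have degree $3$.

Give each edge a *type*: $(E,i,l)$ for a tree edge below depth $l$, $(E,i)$ for a joining edge, and the variable and position in the cycle for a cycle edge. Number the types $5,6,7,\dots$, in the same way in both graphs.

Now enlarge $G_Z$ to a graph $\hat G_Z$. Subdivide each edge. From the new vertex hang, by an edge, a fixed rooted binary tree whose number of leaves is the number of the type. Join each $d(x,a)$ by a *stem* edge to a new vertex of degree four. Its other three edges lead to a leaf, a second leaf, and a *fork* with two leaves. Finally, attach a loop at every leaf of these hanging trees. All vertices now have degree three, except those at the ends of the stems.

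**The surfaces.** Put $\Lambda=m^D$ with $D=\lceil9/\epsilon\rceil$. Replace each edge of $\hat G_Z$ by a *tube*, a flat cylinder of circumference $4$ and height $\Lambda$.

At a vertex of degree three, glue the three tube ends along a theta graph with edges of length $2$, in the way that the three faces of a theta graph meet on the sphere. The rotations of this junction realize all six permutations of the three ends.

The vertex of degree four at $d(x,a)$ becomes a dial with *setting* $k=\min(|a|,\gamma)$. Put
$$s_k=\lceil m\Lambda^{\max(0,\,1-2k/\gamma)}\rceil,\qquad t_k=\lceil m\Lambda^{\max(0,\,2k/\gamma-1)}\rceil .$$
Glue two copies of $[0,s_k+6]\times[0,t_k+6]$ along their boundaries. From the front copy remove the four unit squares that lie at distance $1$ from two adjacent sides. Attach the stem at the lower left, the fork at the upper left, and the two single leaves on the right.

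At setting $0$, the band $3\le x\le s_0+3$ is a cylinder of modulus at least $\Lambda/4$ separating left from right. At setting $\gamma$, the band $3\le y\le t_\gamma+3$ is such a cylinder separating top from bottom. Call the cores of these cylinders, and the cores of all tubes, the *distinguished curves*.

Making all gluings respect orientation gives closed surfaces $X$ and $Y$ tiled by unit squares. Draw both diagonals of each square, and replace each of the four triangles by an equilateral one. This does not change the conformal structure: the vertex-preserving conformal map between the two kinds of triangle commutes with reflection in the axis of symmetry, so its copies agree along edges.

The two surfaces have the same genus $g$ and the same number $N$ of triangles. For large $m$ we have $g\le m^3$ and $\Lambda\le N\le m^4\Lambda$. By the choice of $D$,
$$g\le N^\epsilon,\qquad N^{2-\epsilon}\le\Lambda^2/16. \tag{2}$$

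### 6.2 How the construction implies Theorem 3

**Lemma 14.** *For a YES system, $K_*\le1+\epsilon$ when $m$ is large.*

*Proof.* Let $\sigma$ be a solution bounded by $2$. Translation by $\sigma$ is a type-preserving isomorphism $G_X\to G_Y$ that sends $d(x,a)$ to $d(x,a+\sigma_x)$. It extends to an isomorphism $\hat G_X\to\hat G_Y$ that changes each setting by at most $2$.

Realize it on each junction by a rotation. On each dial, stretch the middle intervals $[3,s_k+3]$ and $[3,t_k+3]$ linearly and translate the end intervals. The stretch factors and their inverses are at most $(1+1/m)\Lambda^{4/\gamma}$. This tends to $1$, because $\log\Lambda=D\log m=o(\gamma)$.

The two ends of each tube are now mapped isometrically. Fill in the tube by an affine shear of at most $2$ units over the height $\Lambda$. The dilatation of the resulting map tends to $1$. ∎

**Lemma 15.** *For a NO system, $K_*\ge\Lambda^2/16$.*

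*Proof.* Suppose $K(f)<\Lambda^2/16$. The image of a distinguished curve of $X$ is the core of a ring of modulus greater than $4/\Lambda$. By (A4), it has zero intersection number with every distinguished curve of $Y$. So, up to isotopy, both families belong to one pants decomposition of $Y$.

The dual graph of this decomposition arises from $\hat G_Y$ by splitting each vertex of degree four into two of degree three. Through $f$, it also arises in this way from $\hat G_X$. We obtain an isomorphism between a splitting of $\hat G_X$ and a splitting of $\hat G_Y$. At dials with setting $0$ or $\gamma$, the splitting is the one given by the distinguished curve.

Deleting loops, and then repeatedly deleting vertices of degree one, leaves exactly the subdivided graphs $G_X$ and $G_Y$. The number of loops hanging from a remaining vertex is $4$ at each $d(x,a)$, the type number at a subdivision vertex, and $0$ elsewhere. Hence we get a type-preserving isomorphism $G_X\to G_Y$.

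It sends $d(x,0)$ to $d(x,\sigma_x)$ for some $\sigma_x\in\mathbb Z_q$. If $x$ occurs at $(E,i)$, following the cycle and the joining edge shows that $T(E,i,0)$ goes to $T(E,i,\sigma_x)$. The zero solution of $E$ in $G_X$ lies in all three trees $T(E,i,0)$. Its image lies in all three image trees, so $\sigma$ solves $E$ modulo $q$.

Consider the tree hanging from $d(x,0)$ in the split graph. Its first vertex has two forks as children. At a dial with setting $\gamma$, the first vertex has a leaf as a child. These rooted trees are not isomorphic, so $|\sigma_x|<\gamma$ for every $x$. Since $3\gamma+1<q$, the integer representatives of least absolute value solve the system over $\mathbb Z$. This is a contradiction. ∎

Theorem 3 follows from Lemmas 6, 14 and 15, together with (2). ∎

### 6.3 Proof of Proposition 5

Choose canonical systems of loops on the two surfaces $X$ and $Y$ as in (A5). Let $f$ be a homeomorphism carrying one system to the other. Let $\alpha$ be an essential simple closed curve on $X$, and let $\ell$ be the least number of edges in a closed edge path homotopic to it.

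Barycentric coordinates are uniformly Lipschitz, so every set of sufficiently small diameter lies in the open star of a vertex. By simplicial approximation, every curve homotopic to $\alpha$ has flat length at least $c\ell$. The area is at most $N$, so
$$\operatorname{Ext}_X(\alpha)\ge c\ell^2/N .$$

The shortest edge path crosses the canonical system $O(g\ell)$ times. Its image therefore consists of $O(g\ell)$ arcs in a $4g$-gon. Pushing these to the boundary gives a word of length $O(g^2\ell)$ in the loops of $Y$. So $f(\alpha)$ is homotopic to a curve that crosses each edge of $Y$ at most $Cg^2\ell$ times. We may assume that it never enters and leaves a triangle through the same edge.

Move each crossing to an independent uniformly random point in the middle third of its edge, and join consecutive crossings by segments. For a Borel density $\rho\ge0$, the expected $\rho$-length of a segment in a triangle $\tau$ is at most $C\int_\tau\rho$. Indeed, with one endpoint fixed, the far half of the segment sweeps out area with Jacobian bounded below.

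Summing, the infimum of $\rho$-lengths in the class of $f(\alpha)$ is at most
$$Cg^2\ell\int_Y\rho\le Cg^2\ell\sqrt N\,\|\rho\|_2 .$$
Thus $\operatorname{Ext}_Y(f(\alpha))\le Cg^4\ell^2N$. Kerckhoff's formula (A4) gives $K_*\le Cg^4N^2$. ∎

## 7. Proof of Theorem 4

We turn each puncture of Section 5 into a narrow well in the surface of a box.

Start with $[-100U,100U]^2\times[0,100U]$. For each finite puncture $z$ of $\Omega_Z$, of scale $\rho$, cut out the pyramid with apex $(z,\rho/10)$ whose base is a square of side $\rho/(10m^2)$ centered at $(z,0)$. Cut a similar pyramid of height $U$ from the center of the top face, to represent $\infty$. The result is a polyhedral ball $P_Z$ of polynomial bit length.

The sum of the face angles is at most $4/m^2$ at each apex. It is at least $3\pi/2$ at every other boundary point.

**Lemma 16.** *There is a $C$-quasiconformal map $\partial P_Z\to\hat{\mathbb C}$ that sends the apexes to the punctures of $\Omega_Z$.*

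*Proof.* After scaling, a lateral face of a well is $\{(t\sigma,th):0\le t\le1,\ |\sigma|\le1/2\}$ for some $h\ge1$. The adjacent quarter of the base is $\{(\tau\sigma,\tau/2):0\le\tau\le1,\ |\sigma|\le1/2\}$. Up to absolute factors, their metrics are $h^2dt^2+t^2d\sigma^2$ and $d\tau^2+\tau^2d\sigma^2$. So the map $\tau=t^h$ has bounded dilatation.

These maps fit together and send $\partial P_Z$ to the boundary of the box. Follow this by a fixed quasiconformal map to $\hat{\mathbb C}$, rescaled, that is the identity on the bottom face and sends the center of the top face to $\infty$. ∎

**Lemma 17.** *For large $m$, the boundary extension of any admissible $f:P_X\to P_Y$ with $K=K(f)\le m$ sends apexes to apexes.*

*Proof.* The extension exists and is $K$-quasiconformal on the boundary, by (A6). Let $a$ be an apex, and let $\theta$ and $\theta'$ be the angle sums at $a$ and at $a'=f(a)$. Near these points both polyhedra are cones. Fix a small radius $\eta$. As $r\to0$, the terms $O(1)$ below may depend on $f$ and the polyhedra, but not on $r$.

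The ring $\{x\in\partial P_X:r<|x-a|<\eta\}$ has modulus $\log(\eta/r)/\theta$. Flatten the boundary cone at $a'$ by the power $2\pi/\theta'$, and apply Grötzsch's bound (A2) to the image ring. For $x\in\partial P_X$ with $|x-a|\le r$, this gives
$$\log\frac1{|f(x)-a'|}\ge\beta\log\frac1r-O(1),\qquad\text{where }\beta=\frac{\theta'}{K\theta}. \tag{3}$$

The well is convex. So the plane of one of its lateral faces bounds an open half-ball of radius $\eta$, centered at $a$, that lies in $P_X$. Let $I_r$ be a segment of length $r$ in that face, starting at $a$. By (A6), the paths in the half-ball that join $I_r$ to the hemisphere have modulus at least $2\pi(\log(1/r)+O(1))^{-2}$.

The image of the hemisphere stays a positive distance from $a'$. By (3), the image paths all cross a spherical shell about $a'$ of logarithmic width $\beta\log(1/r)-O(1)$. Their modulus is therefore at most $4\pi(\beta\log(1/r)-O(1))^{-2}$.

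Letting $r\to0$ gives $\beta^2\le2K$. Hence $\theta'\le\sqrt2K^{3/2}\theta\le6m^{-1/2}<1$, and $a'$ is an apex. ∎

**Proof of Theorem 4.** *NO systems.* The polyhedra have equally many apexes. By Lemmas 16 and 17, a map with $K(f)\le m$ induces a $CK(f)$-quasiconformal map $\Omega_X\to\Omega_Y$. Section 5 then gives $K(f)\ge m/C$. So $K_*\ge m/C\ge N^c$.

*YES systems.* Let $f$ be the planar map built in the proof of Theorem 2. It is the identity outside $[-11U,11U]^2$. On the disk of radius $\rho/2$ about a puncture $z$ of scale $\rho$, it is a translation composed with a dilation. The extension $S_z$ of this similarity to space carries the well at $z$ to the well at $f(z)$.

By (A6), $f$ extends to a $C$-quasiconformal self-map $F$ of the upper half-space $\mathbb H$. We modify $F$ so that it equals $S_z$ near each well.

Fix a bi-Lipschitz homeomorphism $\Psi:\mathbb H\setminus\overline B(0,1)\to\mathbb H$ that is the identity outside $B(0,2)$. Its boundary extension sends the unit hemisphere into the flat disk of radius $2$. At each finite puncture of $\Omega_Z$, use a copy of $\Psi$ scaled by $\rho/8$. At infinity, use the conjugate of $\Psi$ by an inversion, scaled so that it maps $\mathbb H\cap B(0,50U)$ onto $\mathbb H$ and is the identity in $B(0,25U)$.

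These copies have disjoint supports. Together they give a $C$-quasiconformal map $\Psi_Z$ from the large half-ball, with the small half-balls removed, onto $\mathbb H$.

The map $\Psi_Y^{-1}\circ F\circ\Psi_X$ equals $S_z$ on the small hemisphere at $z$, because $F=S_z$ on the flat disk of radius $\rho/4$. For the same reason it is the identity on the large hemisphere. Extend it by $S_z$ inside each small half-ball, and by the identity outside the large one. The small half-balls contain the bottom wells, and the top well lies outside the large half-ball. So this map carries $P_X$ onto $P_Y$, with dilatation bounded by an absolute constant. ∎

## 8. Discussion

In two dimensions, all our hard instances have an unbounded number of landmarks, holes or handles. An efficient registration method with a global guarantee must therefore be given the marking or restrict its inputs, unless P = NP. Several questions remain.

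1. For labeled landmarks we obtain only the factor $1.08$. Does Problem 1 have a constant-factor approximation algorithm?
2. Can $K_0$ in Theorem 2 be replaced by $1+\epsilon$? Our bands slide by whole grid steps, which costs a definite amount of dilatation.
3. Does Theorem 4 remain true when the target is the round ball, as in the original problem of Gehring and Väisälä?

## References

[ABSS] S. Arora, L. Babai, J. Stern, Z. Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. *J. Comput. System Sci.* 54 (1997).

[AFNSW] P. Agarwal, K. Fox, A. Nath, A. Sidiropoulos, Y. Wang. Computing the Gromov–Hausdorff distance for metric trees. *ACM Trans. Algorithms* 14 (2018).

[Ah] L. Ahlfors. Extension of quasiconformal mappings from two to three dimensions. *Proc. Nat. Acad. Sci. USA* 51 (1964).

[BGM] Z. Brady, L. Guth, F. Manin. A hardness of approximation result in metric geometry. arXiv:1908.02824.

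[BGP] J. Breitung, T. Gervens, J. Pörzgen. Graph distortion distances, Gromov–Hausdorff and the hardness of Gromov–Wasserstein. arXiv:2610.16926.

[CFI] J. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12 (1992).

[Di] I. Dinur. Approximating SVP$_\infty$ to within almost-polynomial factors is NP-hard. *Theoret. Comput. Sci.* 285 (2002).

[DJPSY] E. Dahlhaus, D. Johnson, C. Papadimitriou, P. Seymour, M. Yannakakis. The complexity of multiterminal cuts. *SIAM J. Comput.* 23 (1994).

[DS] I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014; arXiv:1305.1979.

[EKS] T. Ebenlendr, M. Krčál, J. Sgall. Graph balancing: a special case of scheduling unrelated parallel machines. *Algorithmica* 68 (2014).

[GGPT] M. Goswami, X. Gu, V. Pingali, G. Telang. Computing Teichmüller maps between polygons. arXiv:1401.6395.

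[GV] F. Gehring, J. Väisälä. The coefficients of quasiconformality of domains in space. *Acta Math.* 114 (1965).

[HS] P. Hliněný, G. Salazar. On hardness of the joint crossing number. arXiv:1509.01787.

[JZLG] M. Jin, W. Zeng, F. Luo, X. Gu. Computing Teichmüller shape space. *IEEE Trans. Vis. Comput. Graph.* 15 (2009).

[Ke] S. Kerckhoff. The asymptotic geometry of Teichmüller space. *Topology* 19 (1980).

[KPT] J. Kahn, K. Pilgrim, D. Thurston. Conformal surface embeddings and extremal length. *Groups Geom. Dyn.* 16 (2022).

[KU] D. Keysers, W. Unger. Elastic image matching is NP-complete. *Pattern Recognition Lett.* 24 (2003).

[LLYG] L. M. Lui, K. C. Lam, S.-T. Yau, X. Gu. Teichmüller mapping (T-map) and its applications to landmark matching registration. *SIAM J. Imaging Sci.* 7 (2014).

[LPVV] F. Lazarus, M. Pocchiola, G. Vegter, A. Verroust. Computing a canonical polygonal schema of an orientable triangulated surface. SoCG 2001.

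[Lu] A. Lubiw. Some NP-complete problems similar to graph isomorphism. *SIAM J. Comput.* 10 (1981).

[LV] O. Lehto, K. Virtanen. *Quasiconformal Mappings in the Plane.* Springer, 1973.

[MCL] T. W. Meng, G. P.-T. Choi, L. M. Lui. TEMPO: feature-endowed Teichmüller extremal mappings of point clouds. arXiv:1511.06624.

[Mi] Y. Minsky. Teichmüller geodesics and ends of hyperbolic 3-manifolds. *Topology* 32 (1993).

[PS] C. Papadimitriou, S. Safra. The complexity of low-distortion embeddings between point sets. SODA 2005.

[RT] K. Rafi, J. Tao. The diameter of the thick part of moduli space and simultaneous Whitehead moves. *Duke Math. J.* 162 (2013).

[Vä] J. Väisälä. *Lectures on n-Dimensional Quasiconformal Mappings.* Lecture Notes in Math. 229, 1971.

[Val] L. Valiant. Universality considerations in VLSI circuits. *IEEE Trans. Comput.* 30 (1981).

[Vu] M. Vuorinen. *Conformal Geometry and Quasiregular Mappings.* Lecture Notes in Math. 1319, 1988.

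[WMZ] O. Weber, A. Myles, D. Zorin. Computing extremal quasiconformal maps. *Comput. Graph. Forum* 31 (2012).

## Appendix: Published theorems used in the proofs

**(A1) Capacity** [LV, Vu]. A $K$-quasiconformal map changes the modulus of a ring by at most a factor $K$. Suppose $E$ is a continuum in a Jordan domain $\Delta$ and $\Delta\setminus E$ is a ring. Its capacity is the infimum of $\int|\nabla\varphi|^2$ over Lipschitz functions $\varphi$ equal to $1$ on $E$ and $0$ outside $\Delta$.

**(A2) The ring theorems of Teichmüller and Grötzsch** [LV]. Let $A\subset\mathbb C$ be a ring, and let $z_0$ lie in its bounded complementary component. Let $a$ be the greatest distance from $z_0$ to a point of that component, and let $b$ be the distance from $z_0$ to the other component. Then $\operatorname{mod}A\le\frac1{2\pi}\log(16(1+b/a))$. A ring in the unit disk that separates $0$ and $z$ from the unit circle has modulus at most $\frac1{2\pi}\log(4/|z|)$.

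**(A3) Quasisymmetry** [LV]. For each $K$ there is an $H$ such that every $K$-quasiconformal $f:\mathbb C\to\mathbb C$ satisfies $|f(x)-f(p)|\le H|f(y)-f(p)|$ whenever $|x-p|\le|y-p|$.

**(A4) Extremal length** [Mi, Ke]. Let $\alpha,\beta$ be essential simple closed curves on a closed Riemann surface. The extremal length $\operatorname{Ext}(\alpha)$ is the supremum, over conformal metrics, of the squared infimal length in the class of $\alpha$ divided by the area. It is at most the capacity of any ring with core $\alpha$. The geometric intersection number satisfies $i(\alpha,\beta)^2\le\operatorname{Ext}(\alpha)\operatorname{Ext}(\beta)$. The least dilatation in the homotopy class of $f:X\to Y$ equals $\sup_\alpha\operatorname{Ext}_Y(f(\alpha))/\operatorname{Ext}_X(\alpha)$.

**(A5) Canonical loops** [LPVV]. A closed oriented triangulated surface of genus $g\ge1$ has $2g$ simple loops, disjoint except at a common base point, that cut it into a $4g$-gon with boundary word $\prod_i a_ib_ia_i^{-1}b_i^{-1}$. They can be chosen transverse to the edges, with each loop crossing each edge $O(1)$ times.

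**(A6) Maps in space.**

- A $K$-quasiconformal self-map of the plane extends to a quasiconformal self-map of the upper half-space whose dilatation is bounded in terms of $K$ [Ah].
- A $K$-quasiconformal map between the interiors of polyhedral balls extends to a homeomorphism of their closures [Vä, §17], and the induced map of boundary surfaces is $K$-quasiconformal [GV, §4]. The dilatations in [GV] are the square roots of ours. The bound there is local and applies away from the edges and their preimages. These form a null set, because the boundary map is quasiconformal in bi-Lipschitz charts.
- The paths crossing the shell $\{a<|x|<b\}$ in $\mathbb R^3$ have modulus $4\pi(\log(b/a))^{-2}$. The paths in the unit ball joining a radial segment $[0,r]$ to the unit sphere have modulus at least $4\pi(\log(C/r))^{-2}$. Restricting these to a half-ball whose flat face contains the segment halves the modulus [Vu, §§5, 7].

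**(A7) Label cover** [DS]. An instance is a bipartite graph, possibly edge-weighted, whose edges $(u,v)$ carry partial maps $\pi$ of a finite alphabet to itself. A labeling of the vertices satisfies an edge if $\pi$ sends the label of $v$ to the label of $u$. The value is the largest weighted fraction of edges satisfied by one labeling. For each constant $A>0$, on instances of size $n$ with alphabet size at most $n$, it is NP-hard to distinguish value $1$ from value at most $(\log n)^{-A}$.

**(A8) Planar satisfiability.** Satisfiability is NP-hard for formulas with a planar incidence graph in which each clause has two or three literals, and each variable occurs twice with one sign and once with the other [DJPSY]. A planar graph of maximum degree at most four can be drawn in polynomial time in a square grid of polynomial size, with its edges as internally disjoint grid paths [Val].
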